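\documentclass[showpacs,preprint,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum phase diffusion of a dilute Bose gas: the untruncated dynamics in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{03.75.Hh,03.75.Nt}

\begin{abstract}
Phase diffusion of a Bose condensate has been derived from approximate equations of motion, or by assuming that the ground-state energy is smooth in the particle number. We prove it for the exact dynamics of the three-dimensional dilute gas, hard spheres included, in the thermodynamic limit. For all but a small fraction of particle numbers, the order parameter has a Gaussian collapse at a rate fixed by the scattering length, and it follows a quantum pendulum in a weak symmetry-breaking field. The proof combines known results on energy and condensation with a sharp sum rule, and uses no spectral gap.
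\end{abstract}
\maketitle

\section{Introduction}

A Bose-Einstein condensate of finite size is not expected to keep a definite phase. Lewenstein and You \cite{lewenstein} found this effect, called phase diffusion (PD), in the Bogoliubov approximation. Models with one or two modes describe it as a collapse of the order parameter followed by revivals \cite{wright,castin}, and both have been seen in optical lattices \cite{greiner}.

It is difficult to retain PD beyond the Bogoliubov level, since the Hartree-Fock-Bogoliubov approximation opens a spurious gap \cite{griffin}. De Pasquale and Giorgi \cite{dpg} removed this obstacle for a single mode in a symmetry-breaking field. They closed the equations of motion on operators linear and bilinear in the quasi-particles. Their truncation obeys the continuity equation, and at vanishing field it gives the phase quadrature a term linear in time. They did not treat many modes, and left open whether PD survives when higher orders are kept. Other gapless schemes \cite{kita} and nonlinear treatments of the zero mode \cite{nakamura} are also approximations without error bounds.

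A second approach starts from the ground-state energy $E_N$ of $N$ particles in a volume $V$. If $E_{N+1}+E_{N-1}-2E_N$ is replaced by the thermodynamic derivative $\partial\mu/\partial N$, one obtains a collapse time of order $\sqrt V$ \cite{shimizu,sinatra}. This replacement is an assumption on terms of order $1/V$ in $E_N$. At fixed density, rigorous energy expansions \cite{ly,fs,basti} have errors of order $V$. The double-commutator method of Horsch and von der Linden and of Koma and Tasaki \cite{horsch,koma} does reach the scale $1/V$. With it, Tasaki and Watanabe \cite{tw} proved that long-range order bounds the second difference from above by a constant times $1/V$. Such a bound does not show that the phase spreads, nor at what rate. Precise results on spectrum and dynamics are available in the Gross-Pitaevskii and mean-field limits (see, e.g., Refs.~\cite{bbcs,benedikter}), where the excitations have a gap.

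Here we prove PD at fixed density, with all modes and all orders of the equations of motion kept. The errors vanish when the thermodynamic limit is followed by the dilute limit. We use the recent proof of almost complete condensation in this regime \cite{oai1,oai2}. The new step is a sum rule for a condensate operator dressed with a Jastrow factor \cite{jastrow}. It bounds the second difference from above with the sharp constant, which the energy expansion identifies as its mean value. The bound is then nearly an equality for most $N$, and this determines the motion of the condensate operator.

Section \ref{II} defines the model and states the two results that we import. Section \ref{III} gives the sum rule and derives from it the second difference, the law of PD, and the evolution in a symmetry-breaking field. Conclusions are drawn in Sec.~\ref{IV}, and the commutators are computed in the Appendix.

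\section{The model\label{II}}

We consider bosons on a torus of side $L$ and volume $V=L^3$. With $\hbar=2m=1$, the Hamiltonian $H$ acts on $N$ particles as
\begin{equation}
H_N=-\sum_{j=1}^N\Delta_j+\sum_{i<j}v(x_i-x_j).
\end{equation}
The potential $v$ is fixed. It is either the hard-sphere potential, or a bounded, radial, nonnegative function of finite range which exceeds a positive constant near the origin. Its scattering length is $a_s$. The quadratic form of $H$ is written $Q(\Phi,\Psi)$, and $Q(\Psi)=Q(\Psi,\Psi)$.

Let $\hat\psi(x)$ be the field operator, $\hat N$ the particle number, and $a=V^{-1/2}\int\hat\psi(x)\,dx$ the condensate mode. For hard spheres the Fock space consists of the functions supported on allowed configurations, and $a^\dagger$ is the adjoint of $a$ in that space. The evolution is generated by
\begin{equation}
H_\lambda=H-\mu\hat N-\lambda(a+a^\dagger).
\end{equation}
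At fixed $L$, the ground-state energy $E_N$ grows at least quadratically for large $N$. Hence $H_\lambda$ is self-adjoint on the domain of $H$, and the continuity equation
\begin{equation}
\frac{d\langle\hat N\rangle}{dt}=-i\lambda\langle a-a^\dagger\rangle \label{cont}
\end{equation}
holds exactly.

For a reference particle number $\bar N$, put
\begin{equation}
U=\frac{8\pi a_s}{V},\qquad n=\hat N-\bar N .
\end{equation}
Up to a constant, the single-mode Hamiltonian of Ref.~\cite{dpg} has the form $Un^2/2-\lambda(a+a^\dagger)$, its coupling being $g=U/2$. At $\lambda=0$ it gives
\begin{equation}
a(t)=a\,e^{-iUt(n-1/2)}. \label{single}
\end{equation}
We shall show that the full gas obeys the same law. To this end we define
\begin{equation}
\mu_N=E_N-E_{N-1},\qquad s_N=\frac{E_{N+1}+E_{N-1}-2E_N}{U},\qquad d_N=|s_N-1| .
\end{equation}
Note that $\mu_N\ge0$, because $v\ge0$. The excitation energy is the operator $\tilde H\geq0$ equal to $H_N-E_N$ on $N$ particles. For $0\le\theta\le1$, $\mathcal L_\theta$ denotes its spectral subspace for the interval $[0,\theta]$. The depletion of a normalized state is $\delta(\Psi)=\langle 1-a^\dagger a/\hat N\rangle$.

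In estimates we take $a_s$ as the unit of length, so that a density $\rho$ is also the gas parameter. We import two facts. They hold for every sufficiently small $\rho'>0$, along every sequence with $L\to\infty$ and $N/V\to\rho'$.

(i) $E_N/V$ tends to $4\pi a_s\rho'^2[1+O(\sqrt{\rho'})]$. This is part of the Lee-Huang-Yang formula \cite{fs,basti}.

(ii) The upper limit of the depletion, uniformly over ground states, is at most $2\sqrt{\rho'}$. This follows from the main theorems of the preprints \cite{oai1} (hard spheres) and \cite{oai2} (bounded potentials). They show that every accumulation value equals $[8/(3\sqrt\pi)+o(1)]\sqrt{\rho'}$ as $\rho'\to0$.

Now fix a small $\rho$. For $L\ge L_0(\rho)$, every $N$ in $[\rho V/4,4\rho V]$ and every normalized ground state $\Omega_N$ satisfy
\begin{equation}
\left|E_N-\tfrac12UN^2\right|\le C\sqrt\rho\,UN^2,\qquad \delta(\Omega_N)\le C\sqrt\rho . \label{input}
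\end{equation}
Otherwise a subsequence along which $N/V$ converges would contradict (i) or (ii).

From now on $\rho$ is small and $L\ge L_0(\rho)$. Constants $C,c>0$ depend only on $v$. The letter $\epsilon$ stands for a bound of the form $C\rho^c$, which may change from line to line. We write $o(1)$ for a quantity whose modulus has an upper limit, as $L\to\infty$, that tends to zero with $\rho$.

\section{The untruncated solution\label{III}}

The double commutator of $H$ with $a$ and $a^\dagger$ involves $\int v$ instead of $8\pi a_s$, and is infinite for hard spheres. We therefore replace $a^\dagger$ by an operator $B^\dagger$ which adds a particle together with its correlation hole. The real part of $\langle[B,[H,B^\dagger]]\rangle$ is
\begin{equation}
D(\Psi)=Q(B^\dagger\Psi)+Q(B\Psi)-\mathrm{Re}\,Q\big((BB^\dagger+B^\dagger B)\Psi,\Psi\big). \label{Ddef}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{There is an operator $B$ which lowers the particle number by one and has norm at most $\sqrt N$ on $N$ particles. Both $B$ and $B^\dagger$ map $N$-particle states of finite energy to states of finite energy. If such a state $\Psi$ is normalized and $1\le N\le5\rho V$, then}
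\begin{gather}
\|(B-a)\Psi\|\le\epsilon\sqrt N,\qquad
\left|\,\|B^\dagger\Psi\|^2-\|B\Psi\|^2-1\right|\le\epsilon, \label{Ba}\\
D(\Psi)\le 2UN+\epsilon\,U\left[N+Q(\Psi)/\rho\right]. \label{Dbound}
\end{gather}

The proof is in the Appendix. Take a normalized $N$-particle state $\Psi\in\mathcal L_\theta$ with $\rho V/4\le N\le4\rho V$, and put
\[
\mathcal X(\Psi)=\|\tilde H^{1/2}B\Psi\|^2+\|\tilde H^{1/2}B^\dagger\Psi\|^2\ge0 .
\]
Separating the ground-state energies in Eq.~(\ref{Ddef}) gives the identity
\begin{align}
\mathcal X(\Psi)+Us_N\|B\Psi\|^2={}&D(\Psi)-\mu_{N+1}\left(\|B^\dagger\Psi\|^2-\|B\Psi\|^2\right)\nonumber\\
&+\mathrm{Re}\,\langle(BB^\dagger+B^\dagger B)\Psi,\tilde H\Psi\rangle .
\end{align}
The last term is at most $(2N+1)\theta$, and $Q(\Psi)\le E_N+1\le C\rho N$. Lemma 1 then yields the sum rule
\begin{equation}
\mathcal X(\Psi)+Us_N\|B\Psi\|^2\le(2+\epsilon)UN-(1-\epsilon)\mu_{N+1}+3N\theta . \label{sum}
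\end{equation}
Its first consequence is that the ground states form the rotor spectrum, or tower of states, expected since Anderson's work \cite{anderson}.

\medskip\noindent\textbf{Theorem 1.} \emph{There is $\gamma>0$ such that $s_N\le1+\rho^\gamma$ for all $N$ in $J=[\rho V/2,3\rho V]\cap\mathbb Z$. Moreover, all but a fraction $\rho^\gamma$ of the integers $\bar N\in[\rho V,2\rho V]$ satisfy}
\begin{equation}
\sum_{|j|\le k}d_{\bar N+j}\le\rho^\gamma(2k+1)\qquad\text{for all integers }0\le k\le\rho V/2 . \label{regular}
\end{equation}

We call these $\bar N$ \emph{regular}. The case $k=0$ says that $E_{\bar N+1}+E_{\bar N-1}-2E_{\bar N}$ equals $8\pi a_s/V$ with relative error at most $\rho^\gamma$.

\medskip\noindent\emph{Proof.} By Eqs.~(\ref{input}) and (\ref{Ba}), $\|B\Omega_N\|^2\ge(1-\epsilon)N$. Apply Eq.~(\ref{sum}) to $\Omega_N$, with $\theta=0$. Since $\mu_{N+1}\ge0$, it gives $s_N\le3$ throughout $[\rho V/4,4\rho V]$. Thus $\mu_N$ increases by at most $3U$ at each step, and
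\[
\frac{E_{N+k}-E_N}{k}-3Uk\le\mu_N\le\frac{E_N-E_{N-k}}{k}+3Uk
\]
whenever $N\pm k$ lie in that interval. We choose $k=\lceil\rho^{1/4}N\rceil$ and use Eq.~(\ref{input}) to find
\begin{equation}
|\mu_N-UN|\le\epsilon\,UN\qquad(\rho V/2\le N\le3\rho V+1). \label{mu}
\end{equation}
For $N\in J$ the sum rule now becomes
\begin{equation}
\mathcal X(\Psi)+Us_N\|B\Psi\|^2\le(1+\epsilon)UN+3N\theta . \label{sharp}
\end{equation}
Taking $\Psi=\Omega_N$ again gives $s_N\le1+\epsilon$.

The sum of the $s_N$ over $J$ telescopes, and by Eq.~(\ref{mu}) it is at least $(1-\epsilon)|J|$. Since $d_N=2\max(s_N-1,0)-(s_N-1)$, we obtain $\sum_{N\in J}d_N\le C\rho^c|J|$. We apply the Hardy-Littlewood maximal inequality on $\mathbb Z$ to $d_N$ restricted to $J$. It shows that at most $3\rho^{-\gamma}\sum_{N\in J}d_N$ values of $\bar N$ violate Eq.~(\ref{regular}). A sufficiently small $\gamma<c/2$ gives both statements. \hfill$\square$

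\medskip
Near saturation of the sum rule also means that $B$ and $B^\dagger$ create almost no excitation energy. Indeed $s_N\|B\Psi\|^2\ge N[1-\delta(\Psi)-\epsilon-d_N]$, so that Eq.~(\ref{sharp}) implies
\begin{equation}
\mathcal X(\Psi)\le UN\left[\epsilon+d_N+\delta(\Psi)\right]+3N\theta\qquad(N\in J). \label{excess}
\end{equation}
This estimate takes the place of a spectral gap. In the rest of the section $\bar N$ is regular, and we work in the rotating frame $\mu=\mu_{\bar N}+U/2$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\lambda=0$, and let $a(t)$ be the exact Heisenberg operator. Let $\Phi\in\mathcal L_\theta$ be normalized and supported in $|n|\le\rho V/2$, and put $\sigma=\|n\Phi\|$. Then, for all $t\ge0$,}
\begin{equation}
\frac1{\bar N}\left\|\left[a(t)-a\,e^{-iUt(n-1/2)}\right]\Phi\right\|^2
\le\epsilon\left[1+(1+\sigma)Ut\right]^2+C\left[\theta+U\delta(\Phi)\right]t . \label{main}
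\end{equation}

\noindent\emph{Proof.} Let $\Psi$ be the normalized component of $\Phi$ with $N=\bar N+k$ particles. Then
\[
a(t)\Psi=e^{-i(\mu_N-\mu)t}\,e^{i\tilde Ht}a\,e^{-i\tilde Ht}\Psi .
\]
Equation (\ref{regular}) gives $|\mu_N-\mu-U(k-\frac12)|\le3\rho^\gamma U|k|$. Replacing the phase factor by $e^{-iUt(k-1/2)}$ therefore costs at most $3\rho^\gamma U|k|t\sqrt N$ in norm. Next, $|e^{ix}-1|^2\le2|x|$ implies
\begin{align*}
\|(e^{i\tilde Ht}a\,e^{-i\tilde Ht}-a)\Psi\|
&\le\sqrt N\,\|(e^{-i\tilde Ht}-1)\Psi\|+2\|(a-B)\Psi\|+\|(e^{i\tilde Ht}-1)B\Psi\|\\
&\le\sqrt{2N\theta t}+\epsilon\sqrt N+\sqrt{2t\mathcal X(\Psi)} .
\end{align*}
We insert Eq.~(\ref{excess}), together with $d_N\le\rho^\gamma(2|k|+1)$ and $N\le3\bar N/2$. This proves Eq.~(\ref{main}) for $\Psi$, with $|k|$ in place of $\sigma$. Different components have orthogonal images, so averaging over $k$ proves it for $\Phi$. \hfill$\square$

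\medskip
States with a definite phase require a ladder of vectors connected by $a$. Following the idea of Koma and Tasaki \cite{koma}, we build it by repeated action of the order operator. We add an energy filter at each step.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix an integer $\ell$. Suppose that $N\in J$ and $d_N\le\rho^{\gamma/2}$ whenever $|N-N_0|\le\ell$. Given any ground state $\chi_0=\Omega_{N_0}$, there are normalized states $\chi_k\in\mathcal L_\theta$ with $N_0+k$ particles, $|k|\le\ell$, such that $\theta/U=o(1)$ and}
\begin{equation}
\|N_0^{-1/2}a\chi_k-\chi_{k-1}\|+\|N_0^{-1/2}a^\dagger\chi_{k-1}-\chi_k\|=o(1)\qquad(-\ell<k\le\ell). \label{ladder}
\end{equation}
\emph{The errors are uniform in $N_0$ and $\chi_0$.}

\medskip\noindent\emph{Proof.} Let $0\le k<\ell$, and suppose that $\chi_k\in\mathcal L_{\theta_k}$ with $\theta_k/U=o(1)$ and $\delta(\chi_k)=o(1)$. This holds for $k=0$. By Eq.~(\ref{Ba}), the vector $\varphi=N_0^{-1/2}B^\dagger\chi_k$ has norm $1+o(1)$. By Eq.~(\ref{excess}), $\|\tilde H^{1/2}\varphi\|^2\le\eta U$ for some positive $\eta=o(1)$. Projecting $\varphi$ onto $\mathcal L_{\sqrt\eta\,U}$ removes at most $\sqrt\eta$ from its squared norm. Let $\chi_{k+1}$ be the normalized projection.

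The adjoint of the first bound in Eq.~(\ref{Ba}) then gives $N_0^{-1/2}\langle\chi_{k+1},a^\dagger\chi_k\rangle=1+o(1)$. In these sectors $N_0^{-1/2}a$ has norm at most $1+o(1)$. Both parts of Eq.~(\ref{ladder}) follow for this pair, and so does $\delta(\chi_{k+1})=o(1)$. This closes the induction. For negative $k$ we use $B$ in place of $B^\dagger$. \hfill$\square$

\medskip
We can now state the law of PD. As in Ref.~\cite{dpg}, the phase quadrature is $p=i(a^\dagger-a)/\sqrt2$.

\medskip\noindent\textbf{Corollary.} \emph{Let $\Phi$ be as in Theorem 2. Suppose that, as $L\to\infty$ at fixed $\rho$,
\[
\sigma\to\infty,\qquad \sigma/V\to0,\qquad \theta/(U\sigma)\to0,
\]
and that $n/\sigma$ tends in distribution to a standard Gaussian. Fix $\tau\geq0$ and put $t=\tau/(U\sigma)$.}

\emph{(a) If $\delta(\Phi)=o(1)$, as is true for any superposition of ground states, then}
\begin{equation}
\langle a^\dagger a(t)\rangle/\bar N=e^{-\tau^2/2}+o(1).
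\end{equation}

\emph{(b) If the initial phase is definite, $\langle a\rangle/\sqrt{\bar N}=1+o(1)$, then}
\begin{gather}
\langle a(t)\rangle/\sqrt{\bar N}=e^{-\tau^2/2}+o(1), \label{collapse}\\
\big\|\big[p(t)/\sqrt{2\bar N}+\sin(Utn)\big]\Phi\big\|=o(1),\qquad
\langle p^2(t)\rangle/\bar N=1-e^{-2\tau^2}+o(1). \label{quad}
\end{gather}

\emph{(c) States as in (b) exist, with $\sigma$ asymptotic to any prescribed $\sigma_0$ such that $\sigma_0\to\infty$ and $\sigma_0/V\to0$.}

\medskip\noindent\emph{Proof.} Under the hypotheses, $Ut\to0$, $\langle e^{-iUtn}\rangle\to e^{-\tau^2/2}$, and the right side of Eq.~(\ref{main}) is $o(1)$. Part (a) follows because $a^\dagger a$ commutes with $n$ and $\langle|a^\dagger a/\bar N-1|\rangle\le\frac32\delta(\Phi)+\sigma/\bar N$.

For (b), write $\hat a=a/\sqrt{\bar N}$, and let $\simeq$ denote equality up to $o(1)$ in norm. Since $\|\hat a\Phi\|\le1+o(1)$, the hypothesis gives $\hat a\Phi\simeq\Phi$. Theorem 2 then yields
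\[
\hat a(t)\Phi\simeq e^{-iUt(n+1/2)}\hat a\Phi\simeq e^{-iUtn}\Phi .
\]
Applied to $\Phi'=e^{iUtn}\Phi$, it yields $\hat a(t)\Phi'\simeq\Phi$, so that $\langle\hat a^\dagger(t)\Phi,\Phi'\rangle=1+o(1)$. As $\|\hat a^\dagger(t)\Phi\|\le1+o(1)$, we conclude that $\hat a^\dagger(t)\Phi\simeq e^{iUtn}\Phi$. The relations for $\hat a(t)\Phi$ and $\hat a^\dagger(t)\Phi$ give Eqs.~(\ref{collapse}) and (\ref{quad}).

For (c), take probabilities $w_k\propto e^{-k^2/2\sigma_0^2}$ on $|k|\le\rho V/2$. They are a convex combination of uniform distributions on centered intervals, so Eq.~(\ref{regular}) gives $\sum_kw_kd_{\bar N+k}\le\rho^\gamma$. Also $\sum_k|w_{k+1}-w_k|\to0$. Divide the range of $k$ into blocks of length $2\ell+1$. Call a complete block good if $d_{\bar N+k}\le\rho^{\gamma/2}$ on all of it. As $L\to\infty$, the other blocks have total weight at most $(2\ell+1)\rho^{\gamma/2}$, and the end points of the blocks have weight $O(1/\ell)$.

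Let $\Phi_k$ be the vector with $\bar N+k$ particles supplied by Lemma 2 in a good block, and any ground state elsewhere. The state $\Phi=\sum_k\sqrt{w_k}\,\Phi_k$ lies in $\mathcal L_U$, and
\[
\langle\hat a\rangle=\sum_k\sqrt{w_{k-1}w_k}\,\langle\Phi_{k-1},\hat a\Phi_k\rangle=1+O(1/\ell)+o(1).
\]
It remains to let $\ell$ grow slowly enough as $\rho\to0$. \hfill$\square$

\medskip
For the number fluctuations of a coherent state, $\sigma^2=\bar N$, the order parameter thus decays as $\exp(-32\pi^2a_s^2\bar Nt^2/V^2)$, on a time of order $\sqrt V$. Equation (\ref{quad}) is the counterpart of the final formula of Ref.~\cite{dpg}. The term linear in $t$ corresponds to the first order of a sine, and the $t^2$ growth of the variance saturates at $\bar N$.

We finally restore the symmetry-breaking field. The initial state is now simply a ground state, and the field itself creates the phase.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix a real step function $\kappa$ on $[0,T_0]$, and let $\lambda(t)=U\kappa(Ut)/\sqrt{\bar N}$. Let the gas start in any ground state $\Omega_{\bar N}$. Let $\xi(\phi,T)$ be the $2\pi$-periodic solution of the pendulum equation}
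\begin{equation}
i\partial_T\xi=-\tfrac12\partial_\phi^2\xi-2\kappa(T)\cos\phi\;\xi,\qquad\xi(\phi,0)=(2\pi)^{-1/2}.
\end{equation}
\emph{Then, uniformly for $0\le Ut\le T_0$,}
\begin{equation}
\frac{\langle a\rangle_t}{\sqrt{\bar N}}=\int_0^{2\pi}e^{i\phi}|\xi(\phi,Ut)|^2d\phi+o(1). \label{pend}
\end{equation}

\noindent\emph{Proof.} Write $\xi=(2\pi)^{-1/2}\sum_kz_ke^{-ik\phi}$. The integral in Eq.~(\ref{pend}) equals $\sum_kz_{k-1}^*z_k$, and
\[
i\,dz_k/dT=\tfrac12k^2z_k-\kappa(z_{k-1}+z_{k+1}),\qquad z_k(0)=\delta_{k0}.
\]
Let $z^\ell$ solve the same equations restricted to $|k|\le\ell$. In the Dyson series in $\kappa$, the terms of order less than $\ell$ are the same for $z$ and $z^\ell$, and they vanish at $k=\pm\ell$. Hence $\|z-z^\ell\|$ and $|z^\ell_{\pm\ell}|$ are at most
\[
\zeta_\ell=2\sum_{j\ge\ell}(2\|\kappa\|_\infty T_0)^j/j! .
\]

By Eq.~(\ref{regular}), Lemma 2 applies with $N_0=\bar N$. The same equation gives $E_{\bar N+k}-E_{\bar N}-\mu k=U[k^2/2+o(1)]$ for $|k|\le\ell$. Define
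\[
\Phi^\ell(t)=e^{-i(E_{\bar N}-\mu\bar N)t}\sum_{|k|\le\ell}z^\ell_k(Ut)\chi_k .
\]
From Eq.~(\ref{ladder}) and $\|\tilde H\chi_k\|=o(1)U$ we find
\[
\|(i\partial_t-H_{\lambda(t)})\Phi^\ell\|\le U\left[o(1)+C\|\kappa\|_\infty\zeta_\ell\right].
\]
By Duhamel's formula, the exact state $\Phi(t)$ obeys $\|\Phi-\Phi^\ell\|\le T_0[o(1)+C\|\kappa\|_\infty\zeta_\ell]$.

The continuity equation (\ref{cont}) implies $\langle\hat N\rangle_t^{1/2}\le\sqrt{\bar N}+\int_0^t|\lambda|\,dt'$. For large $L$, both $\|a\Phi\|$ and $\|a^\dagger\Phi^\ell\|$ are therefore at most $2\sqrt{\bar N}$. The averages of $a/\sqrt{\bar N}$ in the two states then differ by at most $4\|\Phi-\Phi^\ell\|$. By Eq.~(\ref{ladder}), the average in $\Phi^\ell$ is $\sum_k(z^\ell_{k-1})^*z^\ell_k+o(1)$. Since $\ell$ is arbitrary and $\zeta_\ell\to0$, Eq.~(\ref{pend}) follows. \hfill$\square$

\medskip
A constant field builds up a macroscopic order parameter, since the integral in Eq.~(\ref{pend}) starts as $\kappa T^2/2$. Once the field is switched off, each term $z_{k-1}^*z_k$ rotates as $e^{-i(k-1/2)T}$. The terms dephase, and $|\langle a\rangle_t|$ revives with period $2\pi/U=V/(4a_s)$.

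\section{Conclusions\label{IV}}

We have shown that PD is a property of the exact low-energy dynamics of the dilute Bose gas in the thermodynamic limit. The linear spreading obtained in Ref.~\cite{dpg}, for one mode and at second order, extends to the whole collapse with every mode and every order kept. The single-mode law (\ref{single}) is itself derived, with coupling $g=4\pi a_s/V$. In a weak symmetry-breaking field the evolution is controlled up to times of order $V$, which include the revivals.

The results have some restrictions. They exclude a fraction $\rho^\gamma$ of the particle numbers. Their errors are small compared with the full order parameter, so they do not resolve phase widths of order $\bar N^{-1/2}$. They concern states close in energy to the ground states, which excludes thermal states and coherent states without pair correlations. The field in Theorem 3 is of order $V^{-3/2}$. Finally, they describe the complete hierarchy of equations of motion, and do not say how well a given finite truncation approximates it.

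\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

\section*{APPENDIX}

Here we prove Lemma 1. The construction depends on a large length $b$, with $L\ge100b$. The letter $K$ denotes constants bounded by a fixed power of $b$, independent of $N$ and $L$. Hard-sphere wave functions are extended by zero.

\emph{The dressed operator.} The zero-energy scattering solution $f_0$ is Lipschitz, lies between $0$ and $1$, and equals $1-a_s/|x|$ outside the range of $v$. It satisfies $\int(2|\nabla f_0|^2+vf_0^2)=8\pi a_s$. We cut off $1-f_0$ smoothly between $|x|=b/4$ and $|x|=b/2$, and convolve with a radial mollifier of radius $1/b$. Each step raises the integral by at most $C/b$. For hard spheres we start from the diameter $a_s+2/b$, so that the result vanishes on a neighborhood of the core, and we read $v=0$ in the formulas containing $f$ or $F$.

We obtain a smooth radial function $f$, with $0\le f\le1$ and $f=1$ for $|x|\ge b$. Its first two derivatives are bounded by $K$. Since $1-f\geq0$, Taylor's formula gives $|\nabla f|^2\le K(1-f)$. With $u=-2\Delta f+vf$ we have
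\begin{equation}
\alpha_b=\int fu=\int(2|\nabla f|^2+vf^2)\le8\pi a_s+C/b .
\end{equation}
Let $F_y$ be multiplication by $\prod_jf(x_j-y)$, and define
\begin{equation}
B=V^{-1/2}\int F_y\,\hat\psi(y)\,dy .
\end{equation}
At fixed $N$ and $L$, $B$ and $B^\dagger$ are bounded in the Sobolev norm $H^1$. They also preserve the class of smooth functions vanishing near the hard cores. Hence they preserve finite energy.

The Schwarz inequality in $y$ gives $\|B\Psi\|^2\le N$. Together with $1-F_y\le\sum_j[1-f(x_j-y)]$, it also gives
\begin{equation}
\|(B-a)\Psi\|^2\le KN^2/V . \label{A1}
\end{equation}

\emph{Close pairs.} Let $\mathcal P$ be the number of ordered pairs of distinct particles at distance at most $4b$. We claim that
\begin{equation}
\langle\mathcal P\rangle\le KQ(\Psi). \label{pairs}
\end{equation}
We use the cell method, as in Ref.~\cite{ly}. Divide the torus into cubes of side $r\in[24b,48b]$. Divide each cube into $M\le K$ equal cells, so small that $v\ge v_0>0$ for two particles in the same cell. Let $e_m$ be the lowest energy of $m$ labeled particles in a cube, with Neumann conditions and with interaction $v_0$ for each pair sharing a cell.

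For $m=2$, let $\bar\varphi$ be the mean value of a function $\varphi$. The set $S$ of configurations sharing a cell has relative measure $1/M$, so
\[
\|\bar\varphi\|^2/M\le2\|\varphi\|^2_{L^2(S)}+2\|\varphi-\bar\varphi\|^2 .
\]
The Poincar\'e inequality $\|\varphi-\bar\varphi\|\le(r/\pi)\|\nabla\varphi\|$ then gives $e_2\ge1/K$. For general $m$,
\[
e_m\ge\lfloor m/2\rfloor e_2,\qquad e_m\ge\tfrac12v_0(m^2/M-m).
\]
Using the first bound for $m\le2M$ and the second otherwise, we get $e_m\ge m(m-1)/K$.

Apply this to each assignment of the particles to the cubes, dropping the interactions between cubes. It follows that the mean number of pairs sharing a cube is at most $KQ(\Psi)$. Two points within distance $4b$ share a cube for at least half of the translations of the grid. Averaging over translations proves Eq.~(\ref{pairs}).

\emph{The first commutators.} Applying $H_{N+1}$ to $F_y\Psi$, with $y$ the coordinate of the added particle, gives
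\begin{gather}
[H,B^\dagger]=V^{-1/2}\int\hat\psi^\dagger(y)G_y\,dy,\qquad
G_y=W_y-2\sum_j(\nabla_jF_y)\cdot\nabla_j, \label{HB}\\
W_y=\Big[-\Delta_y-\sum_j\Delta_j+\sum_jv(x_j-y)\Big]F_y .\nonumber
\end{gather}
Here $W_y$ is a multiplication operator. Equation (\ref{HB}) is an identity for $Q(\Phi,B^\dagger\Psi)-Q(B\Phi,\Psi)$. It holds for smooth functions vanishing near the cores, and extends by continuity to all states of finite energy.

Write $f_j=f(x_j-y)$ and $u_j=u(x_j-y)$. Then
\[
W_y=\sum_ju_j\prod_{i\ne j}f_i-\sum_{j\ne l}\nabla f_j\cdot\nabla f_l\prod_{i\ne j,l}f_i .
\]
For any numbers $f_j\in[0,1]$ one has $\sum_j(1-f_j)\prod_{i\ne j}f_i\le1$. We combine this with $|\nabla f|^2\le K(1-f)$ and $2|\nabla f_j||\nabla f_l|\le|\nabla f_j|^2+|\nabla f_l|^2$. If at most $m$ particles lie within distance $b$ of $y$, the result is
\begin{equation}
\sum_j|\nabla_jF_y|^2\le K,\qquad|\nabla_yF_y|+|W_y|\le Km . \label{coef}
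\end{equation}

Put $\Psi_x=\hat\psi(x)\Psi$, a function of the other $N-1$ coordinates $Y$. For $A_y=F_y$ or $A_y=G_y$, let $A^\dagger=V^{-1/2}\int\hat\psi^\dagger(y)A_y\,dy$. The canonical commutation relations, and $\hat\psi(y)F_x=f(x-y)F_x\hat\psi(y)$, give
\begin{align}
V\big[\langle B^\dagger\Psi,A^\dagger\Psi\rangle&-\langle\Psi,A^\dagger B\Psi\rangle\big]
=\int\langle F_y\Psi,A_y\Psi\rangle\,dy\nonumber\\
&+\iint\big\langle\Psi_y,\;f(x-y)F_x\hat\psi(x)A_y\Psi-A_yF_x\Psi_x\big\rangle\,dx\,dy . \label{ccr}
\end{align}
We call the two terms direct and exchange. For $A_y=F_y$, the direct term lies between $V-KN$ and $V$. The exchange integrand is $[f^2(x-y)-1]\langle\Psi_y,F_xF_y\Psi_x\rangle$, and $\int\|\Psi_x\|^2dx=N$. Therefore
\begin{equation}
\left|\,\|B^\dagger\Psi\|^2-\|B\Psi\|^2-1\right|\le KN/V . \label{A2}
\end{equation}

\emph{The double commutator.} For $A_y=G_y$, the real part of Eq.~(\ref{ccr}) is $VD(\Psi)$. After integration by parts in $y$ and in the $x_j$, the real part of the direct term is the expectation of
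\[
\int\Big[|\nabla_yF_y|^2+\sum_j|\nabla_jF_y|^2+\sum_jv(x_j-y)F_y^2\Big]dy .
\]
The integrand is at most $\sum_j(2|\nabla f|^2+vf^2)(x_j-y)+\sum_{j\ne l}|\nabla f_j||\nabla f_l|$. The direct term thus contributes at most
\begin{equation}
\alpha_bN+K\langle\mathcal P\rangle . \label{direct}
\end{equation}

In the exchange term, $f$, $\nabla f$ and $u$ have the argument $x-y$, and $j$ runs over the particles of $Y$. The product rule gives
\begin{align*}
\hat\psi(x)G_y\Psi&=fG_y\Psi_x+uF_y\Psi_x+2(\nabla f\cdot\nabla_yF_y)\Psi_x-2F_y\nabla f\cdot\nabla_x\Psi_x,\\
G_yF_x\Psi_x&=F_xG_y\Psi_x-2\sum_j(\nabla_jF_x\cdot\nabla_jF_y)\Psi_x .
\end{align*}
The integrand is therefore $\langle\Psi_y,R_0+R_1\rangle$, where
\begin{align}
R_0={}&fu\Psi_x-\nabla(f^2)\cdot\nabla_x\Psi_x,\nonumber\\
R_1={}&(F_xF_y-1)R_0+(f^2-1)F_xG_y\Psi_x\nonumber\\
&+2fF_x(\nabla f\cdot\nabla_yF_y)\Psi_x+2\sum_j(\nabla_jF_x\cdot\nabla_jF_y)\Psi_x .
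\end{align}

The part $R_0$ is a one-body term. Put $h=fu+\Delta(f^2)$, and let $N_q$ be the mean occupation of momentum $q$. Integration by parts in $x$ gives $\iint\langle\Psi_y,R_0\rangle=\sum_q\hat h(q)N_q$. The function $h$ is even, bounded by $K$ and supported in $|x|\le b$, and $\int h=\alpha_b$. Hence $|\hat h(q)-\alpha_b|\le Kq^2$, and
\begin{equation}
\iint\langle\Psi_y,R_0\rangle\,dx\,dy\le\alpha_bN+KQ(\Psi). \label{exch}
\end{equation}

The remainder $R_1$ vanishes unless $|x-y|\le2b$, which we now assume. Let $m$ be the number of points of $Y$ within distance $b$ of $x$ or of $y$. If $m=0$, then $R_1=0$. By Eq.~(\ref{coef}),
\[
|R_1|\le K\Big[m|\Psi_x|+\min(m,1)|\nabla_x\Psi_x|+\sum_j|\nabla_jF_y||\nabla_j\Psi_x|\Big].
\]
Let $m_x$ and $m_y$ count the points of $Y$ within $4b$ of $x$ and of $y$, so that $m\le\min(m_x,m_y)$. Let $\nu_j\ge1$ count the points of $Y$ within $3b$ of $x_j$, including $x_j$. If $\nabla_jF_y\ne0$, then $\nu_j\le m_y$ and $|x_j-x|\le3b$. We use
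\[
|\Psi_y||\nabla_jF_y||\nabla_j\Psi_x|\le\nu_j|\nabla_jF_y|^2|\Psi_y|^2+\nu_j^{-1}|\nabla_j\Psi_x|^2
\]
and the first bound in Eq.~(\ref{coef}) to obtain
\begin{equation}
|\Psi_y||R_1|\le K\Big[m_x|\Psi_x|^2+m_y|\Psi_y|^2+|\nabla_x\Psi_x|^2
+\sum_{j:\,|x_j-x|\le3b}\frac{|\nabla_j\Psi_x|^2}{\nu_j}\Big].
\end{equation}

Each term depends on only one of $x$ and $y$, and integration over the other gives a factor $K$. The first two terms then integrate to $\langle\mathcal P\rangle$ each, and the third to the kinetic energy. In the last term, $\nu_j$ equals the number of particles other than $j$ within $3b$ of $x_j$ in the full configuration $(x,Y)$. This is exactly the number of particles that can play the role of $x$. By symmetry of $\Psi$, the last term integrates to at most the kinetic energy. With Eq.~(\ref{pairs}), the contribution of $R_1$ is at most $KQ(\Psi)$ in modulus.

Adding Eqs.~(\ref{direct}) and (\ref{exch}), we arrive at
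\begin{equation}
VD(\Psi)\le2(8\pi a_s+C/b)N+KQ(\Psi). \label{A3}
\end{equation}
Finally we take $b=\rho^{-c}$, with $c$ so small that $K\le\rho^{-1/2}$ in Eqs.~(\ref{A1}), (\ref{A2}) and (\ref{A3}). For $N\le5\rho V$ these three bounds become Eqs.~(\ref{Ba}) and (\ref{Dbound}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{lewenstein} M. Lewenstein and L. You, Phys. Rev. Lett. \textbf{77}, 3489 (1996).
\bibitem{wright} E. M. Wright, D. F. Walls, and J. C. Garrison, Phys. Rev. Lett. \textbf{77}, 2158 (1996).
\bibitem{castin} Y. Castin and J. Dalibard, Phys. Rev. A \textbf{55}, 4330 (1997); J. Javanainen and M. Wilkens, Phys. Rev. Lett. \textbf{78}, 4675 (1997).
\bibitem{greiner} M. Greiner, O. Mandel, T. W. H\"ansch, and I. Bloch, Nature \textbf{419}, 51 (2002).
\bibitem{griffin} A. Griffin, Phys. Rev. B \textbf{53}, 9341 (1996).
\bibitem{dpg} F. de Pasquale and G. L. Giorgi, \emph{Quantum phase diffusion of a Bose system: beyond the Hartree-Fock-Bogoliubov approximation}, arXiv:0708.0356.
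\bibitem{kita} T. Kita, arXiv:cond-mat/0411296; V. I. Yukalov and H. Kleinert, arXiv:cond-mat/0606484.
\bibitem{nakamura} Y. Nakamura, J. Takahashi, and Y. Yamanaka, arXiv:1311.5302.
\bibitem{shimizu} A. Shimizu and T. Miyadera, \emph{Energies and collapse times of symmetric and symmetry-breaking states of finite systems with a U(1) symmetry}, arXiv:cond-mat/0104284.
\bibitem{sinatra} Y. Castin and A. Sinatra, \emph{Spatial and temporal coherence of a Bose-condensed gas}, arXiv:1203.4458.
\bibitem{ly} E. H. Lieb and J. Yngvason, Phys. Rev. Lett. \textbf{80}, 2504 (1998).
\bibitem{fs} S. Fournais and J. P. Solovej, Ann. of Math. \textbf{192}, 893 (2020); Invent. Math. \textbf{232}, 863 (2023).
\bibitem{basti} G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati, and B. Schlein, \emph{Lee-Huang-Yang energy for dilute Bose gases: an upper bound for general potentials}, arXiv:2609.25314.
\bibitem{horsch} P. Horsch and W. von der Linden, Z. Phys. B \textbf{72}, 181 (1988).
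\bibitem{koma} T. Koma and H. Tasaki, J. Stat. Phys. \textbf{76}, 745 (1994); H. Tasaki, J. Stat. Phys. \textbf{174}, 735 (2019).
\bibitem{tw} H. Tasaki and H. Watanabe, \emph{Off-diagonal long-range order implies vanishing charge gap}, arXiv:2105.10692.
\bibitem{bbcs} C. Boccato, C. Brennecke, S. Cenatiempo, and B. Schlein, Acta Math. \textbf{222}, 219 (2019).
\bibitem{benedikter} N. Benedikter, C. Boccato, and U. Morellini, \emph{Norm approximation with linear growth of error for bosonic dynamics in the mean-field regime}, arXiv:2611.23493.
\bibitem{oai1} OpenAI, \emph{Quantum depletion and momentum distribution in the dilute hard-sphere Bose gas}, preprint (5 October 2026), github.com/openai/math.
\bibitem{oai2} OpenAI, \emph{Quantum depletion for fixed bounded repulsive potentials}, preprint (5 October 2026), github.com/openai/math.
\bibitem{jastrow} R. Jastrow, Phys. Rev. \textbf{98}, 1479 (1955); F. J. Dyson, Phys. Rev. \textbf{106}, 20 (1957).
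\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{86}, 694 (1952).
\end{thebibliography}

\end{document}
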